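\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cD{\mathcal{D}}
\newcommand\cZ{\mathcal{Z}}
\DeclareMathOperator\ST{ST}
\DeclareMathOperator\ini{in}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\begin{document}
\title[Circular interval Gaussian graphical models]{Sullivant-Talaska ideals of circular interval Gaussian Graphical Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conner, Han and Micha{\l}ek proved that the prime ideal of the Gaussian graphical model of a cycle is generated by minors. We determine exactly when this holds for long circular interval graphs, a class that includes cycles with vector-valued nodes of arbitrary dimensions. The only obstruction is a dimension count for matrices of low rank. When it is absent, the coordinate ring is also Cohen-Macaulay.
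\end{abstract}

\maketitle

\section{Introduction}
Our starting point is the work of Sturmfels and Uhler \cite{StUh} on Gaussian graphical models. They attach to a graph $G$ the variety $X_G$ swept out by the inverses of symmetric matrices with zeros at the non-edges of $G$, and they study its prime ideal $I(G)$. Each separation of $G$ forces some minors to vanish on $X_G$. These minors generate the Sullivant-Talaska ideal $\ST(G)$, which is often, but not always, equal to $I(G)$.

Equality was proved for block graphs by Misra and Sullivant \cite{MS}. It holds for proper interval graphs, whose models are among the generalized Markov chains of Fink, Rajchgot and Sullivant \cite{FRS}. For cycles it was conjectured in \cite{StUh} and proved by Conner, Han and Micha{\l}ek \cite{CHM}, using the degree formula of Dinu, Micha{\l}ek and Vodi\v{c}ka \cite{DMV}.

The cycle describes scalar variables on a circle, each interacting with its two neighbours. If the variables are vectors, or the interactions have longer range, one obtains cyclic band matrices, as in the theory of reciprocal processes \cite{CFPP}. When the width of the band may vary, the corresponding graphs are the \emph{circular interval graphs}. Such a graph is a union of cliques $Q_1,\dots,Q_n$ that are consecutive arcs of a circle, none containing another. Following Chudnovsky and Seymour \cite{CS}, it is \emph{long} if no three arcs cover the circle. We call the sets $S_t=Q_t\cap Q_{t+1}$ the \emph{cuts}, and put
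\[\delta=\min_t|S_t|,\qquad \gamma=\min_t|Q_t\setminus Q_{t\pm1}|.\]
Precise definitions are in \S\ref{sec:models}. Our main result decides the question for every graph of this class.

\begin{thm}\label{thm:main}
For a long circular interval graph $G$ with $n$ cuts the following are equivalent.
\begin{enumerate}[(a)]
\item $\ST(G)=I(G)$.
\item The zero set of $\ST(G)$ is $X_G$.
\item Every non-complete induced subgraph of $G$, with $v$ vertices, $e$ edges and vertex connectivity $\kappa$, satisfies $v+e>\kappa v-\binom{\kappa}{2}$.
\item $\delta\le1$, or $n=4$, or $(n,\delta)=(5,2)$, or $(n,\gamma)=(5,1)$.
\end{enumerate}
When they hold, $I(G)$ is generated by the minors attached to pairs of cuts, and the coordinate ring of $X_G$ is Cohen-Macaulay.
\end{thm}

In (c), the left side is the dimension of the model, and the right side is the dimension of the symmetric matrices of rank at most $\kappa$. For the cycle with vector-valued nodes the theorem takes the following form.

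\begin{cor}\label{cor:block}
Let $n\ge4$. Replace the vertices of the $n$-cycle by cliques of sizes $d_1,\dots,d_n\ge1$, and join consecutive cliques completely. The resulting graph satisfies $\ST(G)=I(G)$ if and only if $\min d_t=1$, or $n=4$, or $n=5$ and $\min d_t=2$.
\end{cor}

The main theorem of \cite{CHM} is the case $d_1=\dots=d_n=1$. Thus a single scalar node is enough, and for $n\ge6$ one is needed. We use neither that theorem nor the degree formula. The argument runs as follows.
\begin{enumerate}
\item In \S\ref{sec:GB} we treat $\sigma_{ij}$ and $\sigma_{ji}$ as different variables when $i$ and $j$ share a cut. The rank conditions then define a ladder determinantal variety on a M\"obius strip. We prove that it is irreducible and Cohen-Macaulay.
\item Restoring the symmetry means taking a linear section. In \S\ref{sec:irr} we show that under (d) no component of this section consists of singular matrices. The estimate is governed by a skew form: a radical of dimension $2h$ imposes $\binom{2h}{2}$ conditions, and gives back $\binom h2$ dimensions per cut.
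\item In \S\ref{sec:count} we find an induced subgraph violating (c) whenever (d) fails, and we complete the proof.
\end{enumerate}

\section{Circular Interval Models in Brief}\label{sec:models}
Let $G$ be a simple graph with $N$ vertices and $m$ edges. Let $L_G$ be the space of complex symmetric $N\times N$ matrices that vanish at the non-edges of $G$. The variety $X_G$ is the closure of the set of inverses of invertible elements of $L_G$. It is an irreducible affine cone of dimension $N+m$, and $I(G)\subset\CC[\Sigma]$ is its ideal, where $\Sigma=(\sigma_{ij})$ is the generic symmetric matrix.

The ideal $\ST(G)$ is generated by the $(|C|+1)$-minors of $\Sigma_{A\cup C,B\cup C}$, for all partitions $A\sqcup B\sqcup C$ of the vertices with no edge between $A$ and $B$. By \cite{STD}, it is the ideal generated by all minors of $\Sigma$ that lie in $I(G)$.

We write $(a,b]=\{a+1,\dots,b\}$, and $\binom a2=a(a-1)/2$ for every integer $a$.

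\begin{defi}
Let $l_t\le r_t$, $t\in\ZZ$, be two strictly increasing sequences of integers with $l_{t+n}=l_t+N$ and $r_{t+n}=r_t+N$. Put
\[Q_t=(l_{t-1},r_t],\qquad S_t=(l_t,r_t],\qquad d_t=r_t-l_t.\]
The associated \emph{circular interval graph} has vertex set $\ZZ/N$ and is the union of the cliques $Q_t$. It is \emph{long} if no set of at most three vertices meets all the cuts $S_t$. We set $\delta=\min_t d_t$ and $\gamma=\min_t\min(l_{t+1}-l_t,\,r_{t+1}-r_t)$.
\end{defi}

Two integers $i<j$ lie in a common $Q_t$ if and only if there is no $t$ with $i\le l_t$ and $r_t<j$. In a long graph no two vertices are joined along both sides of the circle, since they would meet all cuts. If $\delta\ge1$, longness forces $n\ge4$. The case $\delta=0$ gives the proper interval graphs.

We say that the cuts $S_s,S_t$ form a \emph{separating pair} if $r_s<l_t$ and $r_t<l_s+N$. Then $S_s\cup S_t$ separates $A=(r_s,l_t]$ from $B=(r_t,l_s+N]$. Let $J(G)\subset\ST(G)$ be generated by the $(d_s+d_t+1)$-minors of
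\[\Sigma_{(l_s,r_t],\,(l_t,r_s+N]}\]
for all separating pairs, with indices read modulo $N$. These are the minors meant in Theorem \ref{thm:main}.

\begin{ex}
Take $N=9$ and the cuts $\{1\}$, $\{2,3\}$, $\{3,4\}$, $\{5,6\}$, $\{7,8,9\}$. The cliques $Q_t$ are the unions of two consecutive cuts. This graph is long and has $\delta=1$, so Theorem \ref{thm:main} gives $I(G)=J(G)$. For instance, the pair $\{2,3\},\{5,6\}$ contributes the $5\times5$ minors with rows $2,\dots,6$ and columns different from $4$.
\end{ex}

\begin{lemma}\label{lem:local}
The ideals $J(G)$ and $I(G)$ agree after inverting $\det\Sigma$.
\end{lemma}
\begin{proof}
After this localization, $I(G)$ is generated by the cofactors of the non-edges. For a non-edge $\{i,j\}$ there is a cut on each side of the circle between $i$ and $j$. So some separating pair has $i\in A$ and $j\in B$. Delete row $j$ and column $i$ of $\Sigma$, and expand along the rows $B\setminus j$ and the columns $A\setminus i$. This shows that the cofactor lies in $J(G)$.
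\end{proof}

\section{Gr\"obner degeneration}\label{sec:GB}
\subsection{General tools}\label{sec:tools}
The M\"obius strip and the choice of leading terms below come from \cite{CHM}, where they are used for $3\times3$ minors. We combine them with two known techniques: degenerating a join one factor at a time, as in \cite{SS}, and removing the corners of a ladder, as in \cite{GMN}.

We view $(i,j)\in\ZZ^2$ as the \emph{cell} in row $i$ and column $j$. Write $(i,j)\preceq(i',j')$ if $i\ge i'$ and $j\le j'$, and $(i,j)\prec(i',j')$ if both inequalities are strict. A \emph{chain} is a set of cells totally ordered by $\prec$. The glide reflection
\[\rho(i,j)=(j,i+N)\]
reverses both orders and generates a free action of $\ZZ$. Its square is the translation by $(N,N)$. We call $\rho^2$-invariant objects \emph{periodic}.

\begin{defi}
A \emph{marking} is a periodic set $P$ of cells, finite modulo $\rho^2$ and containing no chain of two cells, together with periodic weights $d_x\in\ZZ$, $x\in P$. For $x,y\in P$ put
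\[R(x,y)=\{c: x\preceq c\preceq\rho y\},\qquad r(x,y)=\max(0,d_x+d_y).\]
\end{defi}

Note that $\rho R(x,y)=R(\rho^2y,x)$. Fix a $\rho$-invariant set of cells $\cD$, finite modulo $\rho$, that contains all the rectangles $R(x,y)$. We work in the affine space of $\rho$-invariant arrays $z=(z_c)_{c\in\cD}$.

Let $I_P$ be generated by the minors of size $r(x,y)+1$ of the submatrices $R(x,y)$. Let $\Delta$ be the simplicial complex on $\cD/\rho$ whose faces are the $\rho$-invariant sets $F$ such that, for all $x,y$, every chain in $F\cap R(x,y)$ has at most $r(x,y)$ cells. Its Stanley-Reisner ideal is denoted by $I_\Delta$.

We give $z_{ij}$ the $\rho$-invariant weight $w(i,j)=(j-i)(j-i-N)$, and $\ini_w$ selects the terms of largest weight. Up to functions of $i$ alone and of $j$ alone, $w(i,j)$ equals $-2ij$. Hence the initial form of a minor is, up to sign, the product along its antidiagonal chain.

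We next construct a variety on which $I_P$ vanishes. For $k\in\ZZ+\frac12$ let
\[U_k=\ZZ^2\setminus\Big(\bigcup_{d_x<k}\{c:x\preceq c\}\ \cup\bigcup_{d_y<-k}\{c:c\preceq\rho y\}\Big),\]
so that $\rho U_k=U_{-k}$. For each $k$ with $0<k<\max d_x$ choose a scalar $\lambda\ne0$ and sequences $u,v$ with $u_{i+N}=\lambda u_i$ and $v_{j+N}=\lambda^{-1}v_j$. Put $z^{(k)}_{ij}=u_iv_j$ on $U_k$ and $z^{(k)}_{ij}=0$ elsewhere, and put $z^{(-k)}=z^{(k)}\circ\rho$. Let $Y$ be the closure of the set of arrays that agree with such a sum $\sum_kz^{(k)}$ on the union of the rectangles. It is an irreducible cone.

\begin{prop}\label{prop:ladder}
For every marking the following hold.
\begin{enumerate}
\item $I_P\subset I(Y)$, and the radical of $\ini_wI(Y)$ is $I_\Delta$. Every facet of $\Delta$ has $\dim Y$ vertices.
\item $\Delta$ is Cohen-Macaulay.
\item Suppose that no chain of $r(x,y)+1$ cells in any $R(x,y)$ meets a $\rho$-orbit twice. Then $I_P=I(Y)$, $\ini_wI_P=I_\Delta$, and $\CC[Y]$ is Cohen-Macaulay.
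\end{enumerate}
\end{prop}

The proof rests on a decomposition of faces in the style of Dilworth's theorem.

\begin{lemma}\label{lem:levels}
Let $F\in\Delta$ be contained in the union of the rectangles. Then $F$ is a disjoint union of sets $F_k\subset U_k$, where $k\in\ZZ+\frac12$ and $|k|<\max d_x$, such that $\rho F_k=F_{-k}$ and no $F_k$ contains a chain of two cells.
\end{lemma}
\begin{proof}
For $c\in F$ let $a(c)$ be the minimum of $d_x-|C|+\frac12$, over all $x\in P$ and all chains $C\subset F$ that have top cell $c$ and lie $\succeq x$. The function $a$ is periodic and drops by at least $1$ along $\prec$. Also $a(c)<d_x$ whenever $x\preceq c$.

Take minimizers $(x,C)$ for $c$ and $(\rho^2y,C')$ for $\rho c$. Then $C\cup\rho^{-1}C'$ is a chain of $|C|+|C'|-1\ge1$ cells in $F\cap R(x,y)$. Hence $|C|+|C'|-1\le d_x+d_y$, that is, $a(c)+a(\rho c)\ge0$.

The function $\bar a(c)=\frac12(a(c)-a(\rho c))$ takes values in $\frac12\ZZ$, changes sign under $\rho$, and drops by at least $1$ along $\prec$. It lies between $-a(\rho c)$ and $a(c)$. Define $k(c)\in\ZZ+\frac12$ from $\bar a(c)$ by moving nonzero integer values away from $0$ by $\frac12$, and by replacing the value $0$ with $\pm\frac12$ so that $k(\rho c)=-k(c)$. Let $F_k$ be the level sets. On each of them $\bar a$ varies by at most $\frac12$, so there is no chain of two cells. Finally, $-a(\rho c)\le k(c)\le a(c)$. Thus $k(c)<d_x$ if $x\preceq c$, and $k(c)>-d_y$ if $c\preceq\rho y$.
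\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ladder}]
(1) The array $z^{(k)}$ vanishes on $R(x,y)$ unless $-d_y<k<d_x$, which leaves $r(x,y)$ values of $k$. Since $P$ contains no chain of two cells, each quadrant removed in the definition of $U_k$ meets $R(x,y)$ in a union of full rows or of full columns. So $z^{(k)}$ has rank at most one on $R(x,y)$, and $I_P\subset I(Y)$. Taking initial forms of the minors, we get $V(\ini_wI(Y))\subset V(I_\Delta)$.

For the converse we use that $V(\ini_wI(Y))$ contains every limit of $(\tau^{w(c)}z_c(\tau))_c$ as $\tau\to0$, where $z(\tau)\in Y$. The cells outside all rectangles are unconstrained, so let $F$ be as in Lemma \ref{lem:levels}. For $k>0$, the set $F_k$ lies on a periodic lattice path $\Pi$ with steps $(1,0)$ and $(0,1)$. Choose nonzero periodic values $f_c$ on $\Pi$. There is a unique rank one matrix $(u_iv_j)$ equal to $\tau^{-w(c)}f_c$ on $\Pi$. By uniqueness it is periodic, so $u,v$ are admissible parameters.

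Now $\tau^{w(i,j)}u_iv_j$ is a constant times a power $\tau^{\phi(i,j)}$, and $\phi=0$ on $\Pi$. If $\Pi$ passes from column $j$ to column $j+1$ in row $i_j$, then
\[\phi(i,j+1)-\phi(i,j)=2(i_j-i).\]
Hence $\phi>0$ off $\Pi$, and the limit of the rescaled $z^{(k)}$ is $f$ restricted to $\Pi\cap U_k$. Summing over $k$ and allowing values of $f$ to tend to zero, we obtain every array supported on $F$. So $V(\ini_wI(Y))=V(I_\Delta)$. This set is the special fibre of a one-parameter family with irreducible total space. It is therefore equidimensional, of dimension $\dim Y$.

(2) We use induction on the number of $\rho$-orbits in the union of the rectangles. If there are none, $\Delta$ is a simplex. Otherwise discard the marks all of whose rectangles are empty, and choose a $\preceq$-minimal mark $x$. The cell $x$ lies in some rectangle. By minimality, a cell of its $\rho$-orbit can lie in $R(x',y')$ only as the corner $x'$ or the corner $\rho y'$.

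We define two new markings by changing all translates of $x$ in the same way. In $P'$ we replace $x$ by the two marks $x+(-1,0)$ and $x+(0,1)$, both of weight $d_x$. In $P''$ we replace $x$ by $x^+=x+(-1,1)$, of weight $d_x-1$. A cell marked twice keeps the smaller weight. These are markings. Indeed, a mark that is $\prec$ a new mark would be $\preceq$ a translate of $x$, against minimality. A new mark that is $\prec$ an old one would give a chain in $P$. In both markings the rectangles have shrunk and none contains $x$. By induction their complexes $\Delta'$ and $\Delta''$ on $\cD/\rho$ are Cohen-Macaulay.

A chain in a rectangle of $P$ that avoids the orbit of $x$ lies in a corresponding rectangle of $P'$. So $\Delta'$ is the cone over the deletion $\Delta\setminus x$. We are done if $x$ is not a vertex of $\Delta$, or if it lies in every facet. Assume that neither holds.

We claim that $\Delta''$ is the star of $x$. Let $F$ be a $\rho$-invariant set containing $x$, and let $R(x,y)\neq\emptyset$. If $y$ is not a translate of $x$, then $r(x,y)\ge1$, and the longest chain in $F\cap R(x,y)$ has one more cell than the longest chain in $F\cap R(x^+,y)$. If $y$ is a translate of $x$ and $x\prec\rho y$, then $r(x,y)\ge2$, and the same holds with two more cells and $R(x^+,y^+)$. In the remaining case $R(x,y)$ is a single row or column and imposes no condition, while $R(x^+,y^+)=\emptyset$. This proves the claim.

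Consider the exact sequence
\[0\to\CC[\Delta''](-1)\xrightarrow{\ z_x\ }\CC[\Delta]\to\CC[\Delta\setminus x]\to0.\]
By (1) the complex $\Delta$ is pure, so the three terms have the same dimension. The outer two are Cohen-Macaulay, hence so is the middle one.

(3) The hypothesis and (1) give $I_\Delta\subset\ini_wI_P\subset\ini_wI(Y)\subset I_\Delta$. Thus $I_P=I(Y)$, and the Cohen-Macaulay property passes from the initial ideal to the ideal.
\end{proof}

\subsection{Circular interval model}\label{sec:circ}
Let $G$ be a long circular interval graph. We mark the cells $\xi_t=(r_t,l_t+1)$ with the weights $d_t$. Then
\[R(\xi_t,\xi_s)=(l_s,r_t]\times(l_t,r_s+N].\]
Let $\cD$ consist of the strip $i\le j\le i+N$, the cells $(i,j)$ with $j<i$ in a common cut, and the $\rho$-images of the latter. Let $\mu$ be the number of edges of $G$ contained in a cut. We call the $\mu$ linear forms $z_{ij}-z_{ji}$ attached to these edges the \emph{symmetry equations}.

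\begin{lemma}\label{lem:section}
We have $I(Y)=I_P$, and $\CC[Y]$ is Cohen-Macaulay of dimension at least $N+m+\mu$. Its quotient by the symmetry equations is $\CC[\Sigma]/J(G)$.
\end{lemma}
\begin{proof}
The rectangle $R(\xi_t,\xi_s)$ has minors of size $d_s+d_t+1$ exactly when $S_s,S_t$ is a separating pair. So $z_{ij}\mapsto\sigma_{ij}$ maps $I_P$ onto $J(G)$. In such a rectangle, two cells of one $\rho$-orbit have the form $(i,j)$ and $(j,i+N)$ with $i\in S_s$ and $j\in S_t$. They do not form a chain, so Proposition \ref{prop:ladder}(3) applies.

For the dimension, consider
\begin{equation}\label{eq:face}
\mathcal B=\{(i,j)\in\cD:\text{ there is no $t$ with }i\le r_t-d_t\text{ and }j>l_t+d_t\}.
\end{equation}
The top cell of a chain of $d_t+1$ cells lying $\succeq\xi_t$ is not in $\mathcal B$. Hence a chain in $R(\xi_t,\xi_s)$ has at most $d_t$ cells in $\mathcal B$ and at most $d_s$ cells in $\rho\mathcal B$. So $\mathcal B\cup\rho\mathcal B$ is a face. Modulo $\rho^2$, the set $\mathcal B$ has $N$ cells on the diagonal, $m$ above it and $\mu$ below it. Since $G$ is long, $\mathcal B\cap\rho\mathcal B=\emptyset$.
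\end{proof}

\section{Irreducibility}\label{sec:irr}
Throughout this section $G$ is a long circular interval graph. Our aim is the following statement. The proof is a stratified dimension count, in the spirit of \cite{CB}.

\begin{prop}\label{prop:dense}
If condition (d) of Theorem \ref{thm:main} holds, then the invertible matrices are dense in $V(J(G))$.
\end{prop}

We first number the cuts conveniently.

\begin{lemma}\label{lem:numbering}
Let $\delta\ge2$ and $n\in\{4,5\}$. After rotating and reflecting the circle, distinct cuts are disjoint, except possibly for the pairs $S_1,S_2$ and $S_2,S_3$. If $\gamma=1$, we may also assume that $S_1\setminus S_2$ or $S_2\setminus S_1$ is a single vertex.
\end{lemma}
\begin{proof}
For $n=4$, a vertex lying in two cuts contradicts longness. For $n=5$, so does a vertex lying in three cuts, and so do two intersecting pairs involving four different cuts. If $\gamma=1$, the consecutive cuts realizing this value intersect, because $\delta\ge2$.
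\end{proof}

From now on we assume (d). If $\delta\le1$, let $S_0$ be a smallest cut. Otherwise we use Lemma \ref{lem:numbering}. In both cases $S_0$ is disjoint from all other cuts. Put $d=d_0$ and $N'=N-d$. We number the vertices so that $S_0=(-d,0]$. The cuts $S_1,\dots,S_{n-1}$ then lie in $V'=(0,N']$.

\subsection{Enlarging a cut}\label{sec:enlarge}
Insert $M$ new vertices into $S_0$, obtaining a set $S^+$, and \emph{keep all weights unchanged}. We take $M$ large if $d>0$, and $M=0$ if $d=0$. The constructions of \S\ref{sec:GB} give an irreducible variety $Y^+$ for the enlarged marking. We shall use only part (1) of Proposition \ref{prop:ladder} for it.

Formula \eqref{eq:face}, with the new endpoints and the old weights, still gives a face. It has $(d+M)^2-M^2$ cells in $S^+\times S^+$, and as many other cells as before. Therefore $\dim Y^+\ge N+m+\mu+2dM$. Forgetting the new rows and columns maps $Y^+$ into $V(I_P)=Y$. Conversely, extension by zero maps $Y$ into $Y^+$, as one sees by setting the new parameters $u_i,v_j$ to zero.

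Let $X^+\subset Y^+$ be defined by the $\mu$ symmetry equations of the old vertices. It maps onto $V(J(G))$. By Krull's theorem,
\begin{equation}\label{eq:krull}
\text{every component of $X^+$ has dimension at least }N+m+2dM.
\end{equation}

A point $z\in X^+$ is determined by the square matrix $\hat b$, indexed by $S^+\cup V'$, with entries
\[\hat b_{ij}=z_{ji},\qquad\hat b_{iv}=\hat b_{vi}=z_{iv},\qquad\hat b_{uv}=\sigma_{uv}\qquad(i,j\in S^+,\ u,v\in V').\]
Its principal submatrix on $S_0\cup V'$ is $\Sigma$. For $1\le t\le n-1$, the rectangle $R(\xi_t,\xi_0)$ is the submatrix of $\hat b$ with rows $S^+\cup(0,r_t]$ and columns $(l_t,N']\cup S^+$.

The left kernel of $R(\xi_0,\xi_0)$ consists of the vectors of $\CC^{S^+}$ annihilated by $\hat b$ on both sides. It has codimension at most $2d$. We call $z$ \emph{full} if the codimension is exactly $2d$. If $z$ is not full, $\hat b$ factors through a map $\CC^{S^+}\to\CC^{2d-1}$. So these points depend on at most $(2d-1)(d+M)+(2d-1+N')^2$ parameters. By \eqref{eq:krull}, for large $M$ the full points are dense in $X^+$.

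Let $W=\CC^{2d}$, and put
\[\Omega=W\oplus\CC^{V'},\qquad\Omega_{\le t}=W\oplus\CC^{(0,r_t]},\qquad\Omega_{\ge t}=W\oplus\CC^{(l_t,N']}.\]

\begin{defi}
Let $\cZ$ be the variety of pairs $(\pi,b)$, where $\pi:\CC^{S^+}\to W$ is a linear surjection and $b$ is a bilinear form on $\Omega$, such that:
\begin{enumerate}[(i)]
\item $b-b^T$ is the pullback of a skew form $\omega$ on $W$, and $\pi(\CC^{S_0})$ is isotropic for $\omega$;
\item no nonzero vector of $W$ is annihilated by $b$ on both sides;
\item $b$ has rank at most $d+d_t$ on $\Omega_{\le t}\times\Omega_{\ge t}$, for $1\le t\le n-1$.
\end{enumerate}
The pullback of $b$ to $\CC^{S_0}\oplus\CC^{V'}$ is a symmetric matrix $\Sigma(\pi,b)$.
\end{defi}

The matrix $\hat b$ of a full point is the pullback of $b$ for some $(\pi,b)\in\cZ$. The pairs with this property form a free $GL(W)$-orbit. So we must compare the dimension of $\cZ$ with
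\[e_0=N+m+2dM+4d^2.\]

\subsection{A dimension estimate}
Fix $(\pi,b)\in\cZ$. Let $W_0\subset W$ be the radical of $\omega$, of dimension $2h$. For $1\le t\le n-1$, write the rank in (iii) as $d+d_t-\epsilon_t$. Let $\Lambda_t\subset\Omega_{\le t}$ and $\Lambda'_t\subset\Omega_{\ge t}$ be the left and right kernels of that pairing. The spaces $\Lambda_t$ increase with $t$, the spaces $\Lambda'_t$ decrease, and
\[\dim\Lambda_t=\alpha_t+\epsilon_t,\quad\dim\Lambda'_t=\alpha'_t+\epsilon_t,\quad\text{where }\alpha_t=d+l_t,\ \ \alpha'_t=d+N'-r_t.\]
We put $\Lambda_0=\Lambda'_n=0$ and $\alpha_0=\alpha'_n=\epsilon_0=\epsilon_n=0$. Let $K_t=\Lambda_t\cap\Lambda'_t$ and $p_t=\dim K_t$.

\begin{lemma}\label{lem:kernel}
The space $K_t$ consists of the vectors of $W_0\oplus\CC^{S_t}$ annihilated by $b$ on both sides. Moreover $h+\epsilon_t\le p_t\le d_t$. In particular $h\le\delta$.
\end{lemma}
\begin{proof}
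If $\zeta\in K_t$, then $b(\zeta,W)=b(W,\zeta)=0$, so the $W$-component of $\zeta$ lies in $W_0$. Hence $b(\zeta,\cdot)=b(\cdot,\zeta)$, and this functional vanishes on $\Omega_{\ge t}+\Omega_{\le t}=\Omega$. The converse is clear. By (ii), $K_t$ projects injectively to $\CC^{S_t}$, so $p_t\le d_t$.

The perfect pairing $b$ makes $\Omega_{\le t}/\Lambda_t\oplus\Omega_{\ge t}/\Lambda'_t$ a symplectic space of dimension $2(d+d_t-\epsilon_t)$. The diagonal map from $W\oplus\CC^{S_t}$ to this space has kernel $K_t$. It pulls the symplectic form back to $b-b^T$, which has rank $2(d-h)$. Its image therefore has dimension at most $(d+d_t-\epsilon_t)+(d-h)$. This gives $p_t\ge h+\epsilon_t$.
\end{proof}

Let $K=\sum_tK_t$ and $k=\dim K$. By (ii), $K$ projects injectively to $\CC^{V'}$. Any two flags in a vector space have a common adapted basis. So $K$ has a basis $\zeta_1,\dots,\zeta_k$ whose first nonzero positions $i_a\in V'$ are distinct, and whose last nonzero positions $j_a\in V'$ are distinct. We call these vectors \emph{bars}.

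By Lemma \ref{lem:kernel}, $K_t$ is spanned by the bars with $i_a,j_a\in S_t$. Thus the bar $\zeta_a$ lies in $K_t$ for $t$ in a nonempty interval $[t_a,t'_a]$. Let $x_t$ be the number of bars with $t_a=t$, and $y_t$ the number with $t'_a=t$. Let $o$ be the number of unordered pairs of distinct bars lying in a common $K_t$. Put $\psi_t=\sum_{s\le t}x_s$ and $\psi'_t=\sum_{s\ge t}y_s$.

The space $K$ is the sum of $\sum_{s\le t}K_s\subset\Lambda_t$ and $\sum_{s\ge t}K_s\subset\Lambda'_t$, and both summands contain $\Lambda_t\cap\Lambda'_t$. It follows that these summands equal $K\cap\Lambda_t$ and $K\cap\Lambda'_t$. It also follows that the images $\bar\Lambda_t,\bar\Lambda'_t$ in $\Omega/K$ satisfy
\begin{equation}\label{eq:disjoint}
\bar\Lambda_t\cap\bar\Lambda'_t=0.
\end{equation}
Their dimensions are $\bar\alpha_t=\alpha_t+\epsilon_t-\psi_t$ and $\bar\alpha'_t=\alpha'_t+\epsilon_t-\psi'_t$. The increments $u_t=\bar\alpha_t-\bar\alpha_{t-1}$ and $u'_t=\bar\alpha'_t-\bar\alpha'_{t+1}$ are nonnegative. Since $l_t$ and $r_t$ increase strictly, they also satisfy
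\begin{equation}\label{eq:increments}
u_t\ge1-x_t+\epsilon_t-\epsilon_{t-1},\qquad u'_t\ge1-y_t+\epsilon_t-\epsilon_{t+1}.
\end{equation}

We divide $\cZ$ into finitely many strata by fixing $h$, the $\epsilon_t$ and the pairs $(i_a,j_a)$. On each stratum the following numbers are constant:
\begin{align*}
\eta&=\frac12\sum_{t=1}^n(\epsilon_t-\epsilon_{t-1})^2-\sum_{t=1}^{n-1}\epsilon_t(u_t+u'_t),\\
E&=(2h-2)k-o-\sum_t\binom{x_t}2-\sum_t\binom{y_t}2+\eta.
\end{align*}

\begin{lemma}\label{lem:estimate}
A stratum has dimension at most $e_0+\binom h2-\binom{2h}2+E$. If $h=0$, the bound is strict for the part where $\pi$ is not injective on $\CC^{S_0}$.
\end{lemma}
\begin{proof}
We choose in turn $\omega$, $\pi$, $K$ and the symmetric part of $b$.

The form $\omega$ depends on $\binom{2d}2-\binom{2h}2$ parameters. The map $\pi$ sends $\CC^{S_0}$ into a maximal isotropic subspace. Such subspaces have dimension $d+h$ and form a family of dimension $\binom{d-h+1}2$. So $\pi$ depends on at most
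\[2dM+d(d+h)+\binom{d-h+1}2=2dM+d^2+\binom{d+1}2+\binom h2\]
parameters. It depends on fewer if $h=0$ and $\pi$ is not injective on $\CC^{S_0}$. Counting the coordinates of the bars up to scale, $K$ depends on at most $\sum_a(j_a-i_a+2h)$ parameters.

Now fix $\omega$ and $K$. The symmetric part of $b$ is a form on $\Omega/K$. The ranks in (iii) are constant, so its tangent vectors vanish on $\sum_t\bar\Lambda_t\cdot\bar\Lambda'_t\subset S^2(\Omega/K)$. Choose a basis of $\Omega/K$ adapted to both flags. The number of ordered pairs of basis vectors lying in some $\bar\Lambda_t\times\bar\Lambda'_t$ is $\Phi(\bar\alpha,\bar\alpha')$, where $\Phi$ is the bilinear expression
\[\Phi(\beta,\beta')=\sum_{t=1}^{n-1}(\beta_t-\beta_{t-1})\beta'_t=\sum_{t=1}^{n-1}\beta_t(\beta'_t-\beta'_{t+1})\qquad(\beta_0=\beta'_n=0).\]
No pair occurs in both orders. Otherwise a basis vector would lie in $\bar\Lambda_s\cap\bar\Lambda'_t$ for some $s\le t$, against \eqref{eq:disjoint}. Put $D=2d+N'$. The symmetric part of $b$ thus depends on at most $\binom{D-k+1}2-\Phi(\bar\alpha,\bar\alpha')$ parameters.

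By bilinearity, $\Phi(\bar\alpha-\epsilon,\bar\alpha'-\epsilon)=\Phi(\bar\alpha,\bar\alpha')+\eta$. The left side also equals
\[\Phi(\alpha-\psi,\alpha'-\psi')=\Phi(\alpha,\alpha')-\sum_a(D-r_{t_a}+l_{t'_a})+\binom{k+1}2+o,\]
because $\Phi(\psi,\psi')$ counts the ordered pairs $(a,a')$ with $t_a\le t'_{a'}$. Hence, for fixed $\omega$, the form $b$ depends on at most
\[\binom{D+1}2-\Phi(\alpha,\alpha')+(2h-1)k-\sum_a(r_{t_a}-j_a)-\sum_a(i_a-l_{t'_a})-o+\eta\]
parameters. The $j_a$ are distinct, and so are the $i_a$. The two sums are therefore at least $\sum_t\binom{x_t}2$ and $k+\sum_t\binom{y_t}2$. This gives the bound $\binom{D+1}2-\Phi(\alpha,\alpha')+E$.

Finally, $\Phi(\alpha,\alpha')$ counts the pairs of integers in $(-d,N'+d]$ that lie in no common $Q_t$. Each edge of $G$ not contained in $S_0$ has exactly one lift to this interval. So
\[\Phi(\alpha,\alpha')=d^2+2dN'+\binom{N'}2-m+\binom d2.\]
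Adding the counts for $\omega$, $\pi$ and $b$ gives the result.
\end{proof}

\subsection{Some binomial inequalities}
\begin{lemma}\label{lem:ineq}
We have $\binom h2-\binom{2h}2+E\le0$, with equality only if $h=k=0$.
\end{lemma}
\begin{proof}
\emph{Case $h\le1$.} Suppose $\theta=\epsilon_t-\epsilon_{t-1}>0$. Then $\epsilon_t\ge\theta$, and $u_t\ge\max(0,\theta+1-x_t)$ by \eqref{eq:increments}. Hence
\[\tfrac12\theta^2-\epsilon_tu_t\le\tfrac12\max(0,x_t-1)^2\le\binom{x_t}2.\]
A descent $\epsilon_t>\epsilon_{t+1}$ is treated in the same way, using $u'_t$ and $y_t$. So $\eta\le\sum_t\binom{x_t}2+\sum_t\binom{y_t}2$ and $E\le(2h-2)k$. The quantity in the lemma is thus at most $-2k$ for $h=0$, and at most $-1$ for $h=1$.

\emph{Case $h\ge2$.} Then $\delta\ge2$, so the cuts are numbered as in Lemma \ref{lem:numbering}. If $n=4$, terms with index $4$ are to be omitted below. Let $q=\dim K_1\cap K_2$ and $q'=\dim K_2\cap K_3$. Let $g_t$ be the number of bars lying only in $K_t$. Then
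\[p_1=g_1+q,\quad p_2=q+g_2+q',\quad p_3=q'+g_3,\quad p_4=g_4,\]
\[(x_t)=(p_1,\,p_2-q,\,p_3-q',\,p_4),\qquad(y_t)=(p_1-q,\,p_2-q',\,p_3,\,p_4).\]
Moreover $k=\sum_tp_t-q-q'$ and $o=\sum_t\binom{p_t}2-\binom q2-\binom{q'}2$. Write $p_t=h+a_t$, so that $a_t\ge\epsilon_t\ge0$ by Lemma \ref{lem:kernel}. Substitution gives
\[E-\eta=(n-1)\binom h2-\binom q2-\binom{q'}2-\sum_t\left(\binom{a_t+1}2+a_tg_t\right).\]
By \eqref{eq:increments}, $u'_1\ge\epsilon_1-\epsilon_2-g_1$ and $u_3\ge\epsilon_3-\epsilon_2-g_3$. Therefore
\[\eta\le\sum_t\epsilon_t^2-\epsilon_1\epsilon_2-\epsilon_2\epsilon_3-\epsilon_1u'_1-\epsilon_3u_3\le a_1g_1+a_2^2+a_3g_3+a_4g_4.\]

Put $c=\max(0,q+q'-h)$. We have $a_2g_2-\binom{a_2}2\ge-\binom c2$. Indeed, if $c=0$, then $a_2\le g_2$. Otherwise $a_2=c+g_2$, and the left side equals $\binom{g_2+1}2-\binom c2$. It follows that $E\le(n-1)\binom h2-T$, where
\[T=\binom q2+\binom{q'}2-\binom c2+\binom{a_1+1}2+\binom{a_3+1}2.\]
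If $q\le h$, then $c\le q'$ and $T\ge\binom q2$. If $q>h$, the first three terms add up to $\binom h2-(q-h)(q'-h)\ge\binom h2-a_1a_3$, so $T\ge\binom h2$. Altogether,
\[\binom h2-\binom{2h}2+E\le n\binom h2-\binom{2h}2-\binom{\min(q,h)}2.\]
For $n=4$ the right side is at most $-h$. For $n=5$ it equals
\[\binom{h-1}2-1-\binom{\min(q,h)}2.\]
If $\delta=2$, then $h=2$ and this is negative. If $\gamma=1$, then $K_1\cap K_2$ has codimension at most one in $K_1$ or in $K_2$, by Lemmas \ref{lem:numbering} and \ref{lem:kernel}. So $q\ge h-1$, and it is negative again.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dense}]
By Lemmas \ref{lem:estimate} and \ref{lem:ineq}, $\dim\cZ\le e_0$. We claim that the locus where $\Sigma(\pi,b)$ is singular has smaller dimension. Otherwise it contains a component $\cZ_0$ of $\cZ$ of dimension $e_0$. At a general point of $\cZ_0$ all $K_t$ vanish and $\pi$ is injective on $\CC^{S_0}$. So a nonzero vector of $\ker\Sigma(\pi,b)$ has a nonzero image $\zeta\in\Omega$.

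There is $t\in\{1,\dots,n\}$ with $\zeta\notin\Lambda_{t-1}+\Lambda'_t$. Suppose not. Then $\zeta\in\Lambda'_1$. If $\zeta\in\Lambda'_{t-1}$ and $\zeta=\lambda+\lambda'$ with $\lambda\in\Lambda_{t-1}$ and $\lambda'\in\Lambda'_t$, then $\lambda\in K_{t-1}=0$, so $\zeta\in\Lambda'_t$. By induction $\zeta\in\Lambda'_n=0$, which is false.

Choose $\varphi\in\Omega^*$ vanishing on $\Lambda_{t-1}+\Lambda'_t$ but not on $\zeta$. For the form $b+\tau\,\varphi\otimes\varphi$, the spaces $\Lambda_s$ with $s<t$ remain in the left kernels, and the spaces $\Lambda'_s$ with $s\ge t$ remain in the right kernels. For small $\tau$ we thus stay in $\cZ$, and hence in $\cZ_0$. But for $\tau\ne0$ the rank of $\Sigma(\pi,b)$ increases. This contradicts generality and proves the claim.

By \eqref{eq:krull}, the pairs $(\pi,b)$ lying over any component of $X^+$ form a set of dimension at least $e_0$. So each component contains a point with invertible $\Sigma$, and such points are dense in $X^+$. Since $X^+$ maps onto $V(J(G))$, the proposition follows.
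\end{proof}

\section{Counting edges and Proof of the theorem}\label{sec:count}
\subsection{Matrices of low rank}
The first lemma holds for arbitrary graphs.

\begin{lemma}\label{lem:necessary}
Condition (b) of Theorem \ref{thm:main} implies condition (c).
\end{lemma}
\begin{proof}
Let $H$ be an induced subgraph of $G$, and let $\Sigma\in V(\ST(H))$. The direct sum of $\Sigma$ and the identity matrix on $G\setminus H$ lies in $V(\ST(G))=X_G$. The Schur complement with respect to $G\setminus H$ is regular at this point. It maps $X_G$ to $X_H$ wherever it is defined. So $V(\ST(H))=X_H$.

If $H$ is not complete and has connectivity $\kappa$, the generators of $\ST(H)$ are minors of size greater than $\kappa$. The symmetric matrices of rank at most $\kappa$ then form a proper closed subset of the irreducible variety $X_H$. Comparing dimensions gives (c).
\end{proof}

Let $G$ be a long circular interval graph with $\delta\ge1$. It is not complete: if $l_t$ and $r_t+1$ were equal or adjacent in $G$, then together with a vertex of $S_t$ they would meet all cuts. If removing a set $C$ disconnects $G$, then in at least two places cyclically consecutive remaining vertices are non-adjacent. So $C$ contains a separating pair of cuts. Furthermore,
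\[N=\sum_t\big(|Q_t|-d_t\big),\qquad N+m=\sum_t\left(\binom{|Q_t|+1}2-\binom{d_t+1}2\right),\]
with sums over one period. For any integer $c$ this gives
\[cN-\binom c2-N-m=\sum_t\left(\binom{c-d_t}2-\binom{c-|Q_t|}2\right)-\binom c2.\]
The dimension of the matrices of rank at most $c$ increases with $c$, so we obtain the following test.

\begin{lemma}\label{lem:test}
Suppose that $d_s+d_t\ge c$ for all separating pairs, that $|Q_t|\in\{c-1,c\}$ for all $t$, and that $\sum_t\binom{c-d_t}2\ge\binom c2$. Then $G$ itself violates the inequality in (c). \qed
\end{lemma}

\subsection{Finding an obstruction}
Suppose that an induced subgraph $H$ meets every cut of $G$. Then $H$ is again a long circular interval graph, and its cuts are the minimal sets among the $S_t\cap H$. Note also that if every vertex lies in a cut, then $Q_t=S_{t-1}\cup S_t$, and consecutive cuts do not form a separating pair.

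\begin{lemma}\label{lem:five}
If $n=5$, $\delta\ge3$ and $\gamma\ge2$, then (c) fails.
\end{lemma}
\begin{proof}
Number the cuts as in Lemma \ref{lem:numbering}, and put $O=S_1\cap S_2$ and $O'=S_2\cap S_3$. Each set $S_t\setminus S_{t\pm1}$ has at least two elements.

Suppose $S_2\ne O\cup O'$. Keep one vertex from each of $O,O'$ that is nonempty. Complete every cut to three vertices, using vertices that lie in no other cut. The induced subgraph has five cuts of size $3$ and cliques of size $5$ or $6$. Lemma \ref{lem:test} applies with $c=6$, since $5\cdot3=\binom62$.

Suppose $S_2=O\cup O'$. Keep two vertices from each of $S_1\setminus O$, $O$, $O'$ and $S_3\setminus O'$, and three from each of $S_0$ and $S_4$. The cuts now have sizes $3,4,4,4,3$, the two small ones are consecutive, and the cliques have size $6$ or $7$. Lemma \ref{lem:test} applies with $c=7$, since $6+3+3+3+6=\binom72$.
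\end{proof}

\begin{lemma}\label{lem:six}
If $n\ge6$ and $\delta\ge2$, then (c) fails.
\end{lemma}
\begin{proof}
We may assume that no vertex can be deleted without losing one of the two hypotheses. Call a vertex $v$ \emph{free} if it lies in no cut of size $2$. Say that $v$ \emph{enters alone} if $S_t\setminus S_{t-1}=\{v\}$ for some $t$, and \emph{leaves alone} if $S_t\setminus S_{t+1}=\{v\}$ for some $t$.

Deleting a free vertex $v$ preserves $\delta\ge2$. It makes a cut $S_s$ non-minimal only if $S_t\setminus S_s=\{v\}$ for some $t$, and this forces $s=t\pm1$. So each free vertex enters alone or leaves alone. Moreover $n\le7$ if there is a free vertex, and $n=6$ if some free vertex has only one of the two properties. In particular, every vertex lies in a cut.

\emph{All cuts have size $2$.} The cliques have size $3$ or $4$. Lemma \ref{lem:test} applies with $c=4$, since $n\ge\binom42$.

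\emph{No cut has size $2$.} All vertices are free, and longness gives $N\ge10>n$. So at most $n-1$ vertices enter alone, and at most $n-1$ leave alone. This forces $n=6$ and $N=10$, with exactly five vertices entering alone. Then $r_t-r_{t-1}=5$ for some $t$, so $|Q_t|\ge8$. The two ends of $Q_t$ then meet all cuts, which contradicts longness.

\emph{Both kinds of cuts occur.} Let $S_1,\dots,S_j$ have size at least $3$, and let $S_0$ and $S_{j+1}$ have size $2$. Write $S_1=\{1,\dots,k\}$. All vertices of $S_1\cup\dots\cup S_j$ are free, except possibly the first and the last. A free vertex of $S_1$ does not enter alone, since $|S_1\setminus S_0|\ge2$. Likewise a free vertex of $S_j$ does not leave alone. So $S_1\cap S_j$ contains no free vertex. The vertex $2$ shows that $j>1$, and then the vertex $k$ shows that $S_1\cap S_j=\emptyset$.

It follows that $n=6$ and that $2,\dots,k$ leave alone. Hence $l_t=t-1$ for $1\le t\le k+1$. As $l_j\ge k$, we get $4\le k+1\le j\le5$. By symmetry, with $k'=|S_j|$, the integers $r_{j-k'},\dots,r_j$ are consecutive and $k'+1\le j$.

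If $j=5$, then $3\in S_1\cap S_2\cap S_3$ and $r_3\in S_3\cap S_4\cap S_5$. With a vertex of $S_0$ this contradicts longness. So $j=4$, $k=k'=3$, and $S_t=\{t,t+1,t+2\}$ for $1\le t\le4$. The vertices $3$ and $4$ meet these four cuts, so by longness $S_5\cap S_6=\emptyset$. Thus all cliques have size $4$ or $5$, and the two cuts of size $2$ are consecutive. Lemma \ref{lem:test} applies with $c=5$, since $4\cdot1+2\cdot3=\binom52$.
\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (a) implies (b), and (b) implies (c) by Lemma \ref{lem:necessary}. If (d) fails, then Lemma \ref{lem:five} or Lemma \ref{lem:six} applies. So (c) implies (d).

Assume (d). By Proposition \ref{prop:dense} and Lemma \ref{lem:local}, $V(J(G))=X_G$, which has dimension $N+m$. By Lemma \ref{lem:section}, the $\mu$ symmetry equations then form a regular sequence in the Cohen-Macaulay ring $\CC[Y]$. So $\CC[\Sigma]/J(G)$ is Cohen-Macaulay, and $I(G)$ is its only associated prime. Hence $\det\Sigma$ is a nonzerodivisor in this ring, and Lemma \ref{lem:local} gives $J(G)=I(G)$. Since $J(G)\subset\ST(G)\subset I(G)$, this proves (a) and the last assertion.
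\end{proof}

Corollary \ref{cor:block} is the case where the cuts partition the vertices, so that $\gamma=\delta=\min d_t$.

\begin{rem}
Under the conditions of Theorem \ref{thm:main}, the proof shows that $\CC[X_G]$ and $\Delta$ have the same $h$-vector. In particular, the degree of $X_G$ is the number of facets of $\Delta$. For the cycle these facets are the Msafts counted in \cite{CHM}. That count therefore yields a proof of the degree formula of \cite{DMV}, in the way suggested at the end of \cite{CHM}.
\end{rem}

Finally, we note the limits of the result. Condition (c) is necessary for every graph, but it is not sufficient in general; compare \cite[Example 4.5]{StUh}. The join of an edge with five independent vertices satisfies (c). Every symmetric matrix supported on those five vertices is a zero of $\ST(G)$. On $X_G$, however, that block lies in the closure of the sums of a diagonal matrix and a matrix of rank two, which has dimension at most $14<15$. We have not determined whether (c) is sufficient for circular interval graphs that are not long.

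\end{document}
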